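\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\AND}{\mathrm{AND}}
\newcommand{\NAND}{\mathrm{NAND}}
\newcommand{\dist}{\mathsf{Dist}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\DeclareMathOperator*{\E}{\mathbb{E}}

\title{Unavoidable restrictions of high-degree functions\\
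and non-linear affine-invariant codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A function of degree less than $D$ over $\F_2^n$ cannot restrict to $\AND_D$ or $\NAND_D$ on an
affine subspace. We show that these two restrictions are the only obstructions to bounded degree:
a function avoiding both has degree bounded in terms of $D$ alone. It is in fact determined, at
every point, by a bounded number of non-classical polynomials of degree at most $D-1$. The same
holds over every prime field and every finite alphabet, with parallelepipeds in place of subspaces.

\medskip
We use this to describe affine-invariant codes that are not assumed to be linear. Kaufman and Sudan
\cite{KS08} showed that a \emph{linear} affine-invariant code with a local constraint lies in a
Reed-Muller code of bounded order. Without linearity, Bhattacharyya and Gopi \cite{BG16} bounded the
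number of codewords. We show that the containment itself holds without linearity, over every finite
field.

\medskip
We also show that every family of codes of constant relative distance that is closed under affine
maps is locally testable with a constant number of queries, and with rejection probability linear in
the distance from the code.
\end{abstract}

\section{Introduction}

A local constraint on a function becomes a global one when it is imposed at every position in the
space. The standard example is the Reed-Muller code. If the values of $f:\F_2^n\to\F_2$ sum to zero
on every affine subspace of dimension $D$, then $f$ is a polynomial of degree less than $D$. This
characterization underlies the low-degree test of Alon et al.\ \cite{AKKLR05}.

Kaufman and Sudan \cite{KS08} showed that the example is typical of \emph{linear} codes. If a linear
space of functions on $\K^n$, for a fixed finite field $\K$, is invariant under affine maps and
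satisfies one constraint on a bounded number of points, then its members have bounded degree and the
space is locally testable. Ben-Sasson and Sudan \cite{BS11} obtained containment in a Reed-Muller code
under a much smaller group of symmetries. Both works extract monomials by taking linear combinations
of codewords, and so depend on linearity.

For non-linear families, higher-order Fourier analysis has supplied parts of this picture. Locally
characterized affine-invariant properties are testable \cite{BFHHL13}, and so are all properties
closed under restriction to subspaces \cite{TiZ22}. For codes, Bhattacharyya and Gopi show the
following.

\begin{theorem}[\cite{BG16}]\label{thm:bg}
If $\cC\subseteq\Sigma^{\K^n}$ is an affine-invariant $r$-query locally correctable code with perfect
completeness, then $\log|\cC|=O_{\K,r,|\Sigma|}(n^{r-1})$.
\end{theorem}

Their proof counts codewords by means of a net in a Gowers norm. It leaves open whether the structure
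theorem, and not just its consequence for the rate, survives without linearity. We consider this
question in the following more general form.
\begin{quote}
Which local patterns must be forbidden in order to force a function to have bounded degree?
\end{quote}

\paragraph{Unavoidable restrictions.}
One pattern clearly has to be forbidden. Let $V=\F_p^n$, let $\Sigma$ be a finite alphabet, and write
$\omega\cdot h=\sum_i\omega_ih_i$ for $\omega\in\{0,1\}^D$ and $h\in V^D$. We call $(x,h)$ a
\emph{$D$-spike} of $f:V\to\Sigma$ if there is a symbol $c\neq f(x)$ such that
\[
f(x+\omega\cdot h)=c\qquad\text{for all }\omega\in\{0,1\}^D\setminus\{0\}.
\]
For a Boolean function on $\F_2^n$, a $D$-spike is the same as a restriction to a $D$-dimensional
affine subspace which equals $\AND_D$ or $\NAND_D$ in suitable coordinates. Define the \emph{degree}
of $f:V\to\Sigma$ to be the largest degree over $\F_p$ of the indicator of a level set of $f$. A
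function with a $D$-spike has degree at least $D$, since the alternating sum of the indicator of
$f^{-1}(c)$ over the spike is $-1$.

Our main result shows that nothing else needs to be forbidden. It follows from a statement about
arbitrary functions.

\begin{theorem}\label{thm:main}
For every prime $p$, integer $D\geq2$ and finite alphabet $\Sigma$ there are $C\in\N$ and $\delta>0$
such that the following holds for all $n$. For every $f:\F_p^n\to\Sigma$ there is a function
$g=\Gamma(P_1,\ldots,P_C)$, where the $P_i$ are non-classical polynomials of degree at most $D-1$,
such that for \emph{every} $x\in\F_p^n$,
\[
\Pr_{h_1,\ldots,h_D}\big[f(x+\omega\cdot h)=g(x)\text{ for all }\omega\neq0\big]~\geq~\delta .
\]
In particular, if $f$ has no $D$-spike then $f=g$.
\end{theorem}

For a single point $x$, the existence of such a monochromatic configuration is a classical fact of
Ramsey theory. The content of the theorem is that its color can be chosen to depend on $x$ through
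boundedly many polynomials.

\begin{corollary}\label{cor:degree}
There is $d=d(p,D,|\Sigma|)$ such that every function with no $D$-spike has degree at most $d$. In
particular, every Boolean function on $\F_2^n$ of degree more than $d(2,D,2)$ has $\AND_D$ or
$\NAND_D$ as an affine restriction.
\end{corollary}

The bound $D-1$ in Theorem~\ref{thm:main} is optimal, non-classical polynomials are necessary, and $d$
must grow exponentially with $D$ (Section~\ref{sec:sharp}). Our upper bounds on $C$, $1/\delta$ and
$d$ come from an iterated regularity lemma, and we do not estimate them.

\paragraph{Non-linear affine-invariant codes.}
Let $\K$ be a field with $q$ elements and characteristic $p$. We regard $\K^n$ as a vector space over
$\F_p$ when speaking of spikes and degrees. A set $\cC\subseteq\Sigma^{\K^n}$ has an \emph{$r$-local
constraint} if there are distinct points $z_0,\ldots,z_r$ and a function $\phi$ with
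$f(z_0)=\phi(f(z_1),\ldots,f(z_r))$ for all $f\in\cC$. A local corrector with perfect completeness
gives such a constraint from any run which does not query the point being corrected.

\begin{theorem}\label{thm:codes}
Let $\cC\subseteq\Sigma^{\K^n}$, not necessarily linear.
\begin{enumerate}
\item If $\cC$ is invariant under invertible affine maps and has an $r$-local constraint, then all
its members have degree $O_{q,r,|\Sigma|}(1)$.
\item If $\cC$ is closed under composition with all affine maps $\K^n\to\K^n$ and has relative
distance at least $\varepsilon$, then all its members have degree $O_{q,\varepsilon,|\Sigma|}(1)$.
\item If moreover $q=2$ and the relative distance is greater than $2^{-D}$, where $D\geq 2$, then
$\log|\cC|=O_{D,|\Sigma|}(n^{D-1})$.
\end{enumerate}
\end{theorem}

Thus, when $\Sigma=\K$, these codes lie in Reed-Muller codes of bounded order. Part (3) is attained up
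to the constant by the Reed-Muller code of order $D-1$.

We also recover the testability half of the Kaufman-Sudan theorem. Call a family
$\cP=(\cP_n)_{n\geq0}$ of non-empty sets $\cP_n\subseteq\Sigma^{\K^n}$ \emph{hereditary} if
$f\circ L\in\cP_m$ whenever $f\in\cP_n$ and $L:\K^m\to\K^n$ is affine. We write $\dist$ for normalized
Hamming distance.

\begin{theorem}\label{thm:testing}
Let $\cP$ be a hereditary family. Suppose that its relative distance is bounded away from zero or,
more generally, that for some $D$ none of its members has a $D$-spike. Then there are $m\in\N$ and
$c>0$, depending only on $\cP$, such that for all $n$ and all $f:\K^n\to\Sigma$,
\[
\Pr_{L:\K^m\to\K^n\text{ affine}}\big[f\circ L\notin\cP_m\big]~\geq~c\cdot\dist(f,\cP_n).
\]
\end{theorem}

No local characterization is assumed here, and the dependence on the distance is linear. The general
testability theorems \cite{BFHHL13,TiZ22} do not give a linear dependence.

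\paragraph{Related work.}
Green and Tao \cite{GT09} and Kaufman and Lovett \cite{KL08} show that a polynomial which is well
approximated by a regular factor is computed exactly by it. They use the vanishing of a derivative
to recover the value at one vertex of a parallelepiped from the values at the others.
Theorem~\ref{thm:main} reaches an exact conclusion when this recovery is possible only for
parallelepipeds whose other vertices all have the same color.

Spikes are a finite form of the higher-order regionally proximal relation in topological dynamics.
For minimal actions of $\Z$, the triviality of this relation characterizes inverse limits of
nilsystems \cite{HKM10}. See \cite{HK11,BL18} for related recurrence theorems, and \cite{GGY18} for
actions of general groups. Theorem~\ref{thm:main} can be viewed as a counterpart of these results
over finite fields, with bounds uniform in the function and the dimension. Our proof does not use
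them.

\subsubsection*{Proof Overview}
The usual decomposition theorems describe $f$ only up to a small set of errors, whereas a spike is a
defect at a single point. We therefore do not try to approximate $f$ near a given point $x$. We
instead build a monochromatic parallelepiped at $x$ one direction at a time, as in proofs of the
finite sums theorems.

To add a direction we need a translate of the current parallelepiped inside a prescribed dense set
$A$. The main step (Proposition~\ref{prop:recurrence}) gives a bounded polynomial factor $\cF$ such
that nearly every parallelepiped lying within one atom of $\cF$ has many translates in $A$. The
measure of the exceptions can be made as small as we like in terms of the size of $\cF$. This is
possible because the density of translates is Lipschitz in the $L^1$ norm \emph{for each fixed}
parallelepiped. Hence the $L^2$ error in the decomposition theorem creates no exceptions at all.

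We then construct a chain of finer and finer factors. Each of them is obtained by applying this step
to the popular color classes in the atoms of the previous one. If a color is popular in the atom of
$x$ at $D$ levels of the chain, then we can add one direction at each of these levels, starting from
the finest. In a long enough chain some color is popular at $D$ levels, and which colors are is
determined by the finest atom containing $x$. This defines $g(x)$.

\subsection{Definitions}
Throughout, $V=\F_p^n$ and $e(t)=e^{2\pi it}$ for $t\in\R/\Z$. All averages are uniform.

\begin{dfn}[Polynomials]
For $P:V\to\R/\Z$ let $D_hP(x)=P(x+h)-P(x)$. We call $P$ a (non-classical) polynomial of degree at
most $k$ if $D_{h_0}\cdots D_{h_k}P=0$ for all $h_0,\ldots,h_k$. If also $P(0)=0$, then $P$ takes
values in $p^{-k}\Z/\Z$ \cite[Lemma~1.7]{TZ12}.
\end{dfn}

\begin{dfn}[Factors]
A factor of degree at most $k$ is a finite additive group $\cF$ of polynomials of degree at most $k$
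that vanish at $0$. Its size is $|\cF|$. Its atoms are the non-empty sets on which all $P\in\cF$ take
prescribed values, and $\cF(x)$ denotes the atom containing $x$. A function is measurable in $\cF$ if
it is constant on atoms, and $\E[f|\cF]$ is the average of $f$ on each atom. A factor $\cF'$ refines
$\cF$ if $\cF'(x)\subseteq\cF(x)$ for all $x$. We call $\cF$ \emph{balanced} if all its atoms have
density at least $1/(2|\cF|)$.
\end{dfn}

\begin{dfn}[Parallelepiped averages]
For $f:V\to[0,1]$ and $h\in V^j$, let
\[
T_f(h)=\E_{x}\prod_{\omega\in\{0,1\}^j}f(x+\omega\cdot h).
\]
For a set $A$ we write $T_A=T_{1_A}$. For complex-valued $u$, the Gowers norm $\norm{u}_{U^j}$ is the
$2^j$-th root of the same average, taken also over $h$, with the factors of odd $|\omega|$ conjugated.
\end{dfn}

We use the monotonicity $\norm{u}_{U^j}\leq\norm{u}_{U^{j+1}}$ and two standard consequences of the
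Cauchy-Schwarz inequality \cite{Gow01}. The average of $\prod_\omega u_\omega(x+\omega\cdot h)$ over
$x\in V$ and $h\in V^j$ has absolute value at most $\prod_\omega\norm{u_\omega}_{U^j}$. Also, if
$|b_i|\leq1$ and $b_i$ does not depend on $y_i$, then for every $x$,
\begin{equation}\label{eq:box}
\Big|\E_{y_1,\ldots,y_j}u(x+y_1+\cdots+y_j)\prod_{i=1}^jb_i(y_1,\ldots,y_j)\Big|\leq\norm{u}_{U^j}.
\end{equation}

\section{Uniform Factors}\label{sec:uniform}
We measure the regularity of a factor by Gowers norms, following \cite{BFHHL13,BHT15}.

\begin{dfn}[$\gamma$-uniform factors]
Let $\gamma:\N\to(0,1)$. A factor $\cF$ is $\gamma$-uniform if
$\norm{e(P)}_{U^{\deg P}}\leq\gamma(|\cF|)$ for every nonzero $P\in\cF$.
\end{dfn}

A nonzero $P\in\cF$ has degree at least one, so $|\E e(P)|\leq\gamma(|\cF|)$. Expanding the indicator
of an atom as an average of $|\cF|$ phases shows that $\cF$ is balanced if
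$\gamma(|\cF|)\leq1/(2|\cF|)$.

We need two known results. The second is the polynomial regularity lemma in
\cite[Section~2]{BFHHL13}, combined with the theorem of \cite{TZ12} that high rank implies small
Gowers norm.

\begin{theorem}[Inverse theorem \cite{TZ12}]\label{thm:inverse}
For all $p$, $k\geq1$ and $\eta>0$ there is $c>0$ such that, if $|u|\leq1$ and
$\norm{u}_{U^{k+1}}\geq\eta$, then $|\E u\,e(-P)|\geq c$ for some polynomial $P$ of degree at most $k$.
\end{theorem}

\begin{lemma}[Uniform refinement \cite{BFHHL13,TZ12}]\label{lem:refine}
Every factor of degree at most $k$ and size at most $M$ has a $\gamma$-uniform refinement of degree
at most $k$ and size $O_{p,k,\gamma,M}(1)$.
\end{lemma}

From now on $p$ and $k\geq1$ are fixed, all factors have degree at most $k$, and implied constants may
depend on $p$ and $k$. The following decomposition is standard, and we include the argument.

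\begin{lemma}[Decomposition]\label{lem:decomp}
Let $\varepsilon>0$ and $\gamma,\eta:\N\to(0,1)$. Given a factor $\cF_0$ of size at most $M$ and sets
$A_1,\ldots,A_m\subseteq V$, there are a $\gamma$-uniform refinement $\cF$ of $\cF_0$, of size
$O_{\varepsilon,\gamma,\eta,m,M}(1)$, and a refinement $\cF'$ of $\cF$, such that for all $i$,
\[
\norm{\E[1_{A_i}|\cF']-\E[1_{A_i}|\cF]}_2\leq\varepsilon,\qquad
\norm{1_{A_i}-\E[1_{A_i}|\cF']}_{U^{k+1}}\leq\eta(|\cF|).
\]
\end{lemma}
\begin{proof}
The energy $\sum_i\norm{\E[1_{A_i}|\cF]}_2^2$ of a factor lies in $[0,m]$ and does not decrease under
refinement. Start with a $\gamma$-uniform refinement $\cF$ of $\cF_0$, and set $\cF'=\cF$. While the
second inequality fails for some $i$, Theorem~\ref{thm:inverse} gives a polynomial $P$ which has
correlation at least $c=c(\eta(|\cF|))$ with $1_{A_i}-\E[1_{A_i}|\cF']$. Adjoining $P-P(0)$ to $\cF'$
raises its energy by at least $c^2$ and multiplies its size by at most $p^k$. So the second inequality
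holds for all $i$ after at most $m/c^2$ steps.

If the first inequality now fails for some $i$, then the energy of $\cF'$ exceeds that of $\cF$ by more
than $\varepsilon^2$. In that case replace $\cF$ by a $\gamma$-uniform refinement of $\cF'$ and start
again. This happens at most $m/\varepsilon^2$ times, and Lemma~\ref{lem:refine} bounds the size of $\cF$
at each stage.
\end{proof}

\subsection{Equidistribution over parallelepipeds}
Fix a factor $\cF$ and an integer $j\geq0$. For a tuple $\mathbf P=(P_\omega)_{\omega\in\{0,1\}^j}$ of
elements of $\cF$, define
\[
Q_{\mathbf P}(x,h)=\sum_\omega P_\omega(x+\omega\cdot h),\qquad
R_S=\sum_{\omega\supseteq S}P_\omega\in\cF\quad(S\subseteq[j]),
\]
where we identify $\omega$ with its support. Writing $D_{h_S}=\prod_{i\in S}D_{h_i}$, we have
$P(x+\omega\cdot h)=\sum_{S\subseteq\omega}D_{h_S}P(x)$, and therefore
\begin{equation}\label{eq:newton}
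Q_{\mathbf P}(x,h)=\sum_{S\subseteq[j]}D_{h_S}R_S(x).
\end{equation}
Call $\mathbf P$ \emph{flat} if $R_S$ has degree at most $|S|$ for every $S$. The proof of the second
part of the next lemma is the derivative argument used for near orthogonality in
\cite{BFHHL13,BHT15}.

\begin{lemma}[Near orthogonality]\label{lem:orth}
Let $\cF$ be $\gamma$-uniform.
\begin{enumerate}
\item Suppose that $\mathbf P$ is flat, and that for some $x_0$ all the points $x_0+\omega\cdot h$ lie
in one atom of $\cF$. Then $Q_{\mathbf P}(x,h)=0$ for every $x$.
\item If $\mathbf P$ is not flat, then $\E_h|\E_xe(Q_{\mathbf P}(x,h))|^2\leq\gamma(|\cF|)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\mathbf P$ is flat then no term of (\ref{eq:newton}) depends on $x$. Moreover $R_\emptyset$ is
constant and vanishes at $0$. Hence
\[
Q_{\mathbf P}(x,h)=Q_{\mathbf P}(x_0,h)=\sum_\omega P_\omega(x_0)=R_\emptyset(x_0)=0 .
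\]

For the second part, the quantity to be bounded equals
\[
\E_{x,h_0,h}e\Big(\sum_{S\subseteq[j]}D_{h_0}D_{h_S}R_S(x)\Big).
\]
The terms with $\deg R_S\leq|S|$ vanish. Choose $S$ maximal under inclusion with $\deg R_S>|S|$, and
fix $x$ and all $h_i$ with $i\notin S\cup\{0\}$. Any other non-vanishing term is indexed by a set that
does not contain $S$, so it is independent of some $h_i$ with $i\in S$. The term indexed by $S$ is
$R_S(x+h_0+\sum_{i\in S}h_i)$ plus terms that are each independent of one of the remaining variables.
By (\ref{eq:box}), the average over these variables has absolute value at most
\[
\norm{e(R_S)}_{U^{|S|+1}}\leq\norm{e(R_S)}_{U^{\deg R_S}}\leq\gamma(|\cF|).\qedhere
\]
\end{proof}

Next we bound the total contribution of the flat tuples from below, using the cube groups of Host and
Kra \cite{HK05}. Let $\Theta=\mathrm{Hom}(\cF,\R/\Z)$. Each function $\Gamma:\Theta\to[0,1]$ has a
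Fourier expansion $\Gamma(\theta)=\sum_{P\in\cF}a_P\,e(\theta(P))$, with $|a_P|\leq1$ and
$a_0=\E\Gamma$.

\begin{lemma}[Positivity]\label{lem:pos}
The sum $K_j=\sum_{\mathbf P\text{ flat}}\prod_{\omega\in\{0,1\}^j}a_{P_\omega}$ is real, and
$K_j\geq a_0^{2^j}$.
\end{lemma}
\begin{proof}
Let $\Theta_i\leq\Theta$ be the annihilator of the subgroup $\{P\in\cF:\deg P\leq i\}$. Then
$\Theta=\Theta_0\supseteq\Theta_1\supseteq\cdots$. Choose $t_S\in\Theta_{|S|}$ uniformly and
independently for $S\subseteq[j]$, and put $\theta_\omega=\sum_{S\subseteq\omega}t_S$. We have
$\sum_\omega\theta_\omega(P_\omega)=\sum_St_S(R_S)$. Thus the expectation of
$e(\sum_\omega\theta_\omega(P_\omega))$ is $1$ if $\mathbf P$ is flat and $0$ otherwise, which gives
\[
K_j=\E\prod_{\omega\in\{0,1\}^j}\Gamma(\theta_\omega).
\]
In particular $K_0=a_0$. For $j\geq1$, let $B$ be the group of all tuples
$(\sum_{S\subseteq\omega}t_S)_{\omega\in\{0,1\}^{j-1}}$ with $t_S\in\Theta_{|S|}$. Let $B'\leq B$ be the
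subgroup obtained by requiring $t_S\in\Theta_{|S|+1}$, and let $G(b)=\prod_\omega\Gamma(b_\omega)$. The
faces $\omega_j=0$ and $\omega_j=1$ of $(\theta_\omega)$ are distributed as $b$ and $b+b'$, with $b\in B$
and $b'\in B'$ independent and uniform. Therefore
\[
K_j=\E_{b,b'}G(b)G(b+b')=\E_b\Big(\E_{b'}G(b+b')\Big)^2\geq\Big(\E_bG(b)\Big)^2=K_{j-1}^2.\qedhere
\]
\end{proof}

\section{Recurrence of Dense Sets}\label{sec:recurrence}
We now show that almost every parallelepiped contained in an atom can be translated into a given dense
set. It is important that $\kappa$ below is fixed in advance, while the measure of the exceptional set
is an arbitrary function of the size of the factor.

\begin{prop}[Recurrence]\label{prop:recurrence}
Let $\alpha\in(0,1]$, let $\eta:\N\to(0,1)$, and put $\kappa=\frac12(\alpha/2)^{2^k}$. Let $\cF_0$ be a
factor of size at most $M$, and let $A_1,\ldots,A_m\subseteq V$ have density at least $\alpha$. Then
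$\cF_0$ has a balanced refinement $\cF$, of size $O_{\alpha,\eta,m,M}(1)$, such that for all
$i\in[m]$, all $0\leq j\leq k$ and all $x_0\in V$,
\[
\Pr_{h\in V^j}\big[x_0+\omega\cdot h\in\cF(x_0)\text{ for all }\omega,\text{ and }T_{A_i}(h)<\kappa\big]
~\leq~\eta(|\cF|).
\]
\end{prop}
\begin{proof}
Let $\beta=2\kappa$. Apply Lemma~\ref{lem:decomp} with $\varepsilon=2^{-k}\beta/8$, with the bound
$\eta'$ on the Gowers norm, and with the uniformity parameter $\gamma$, where
\[
\eta'(N)=2^{-k}\,\frac\beta8\sqrt{\frac{\eta(N)}2},\qquad
\gamma(N)=\min\Big\{\frac{\alpha}{2N},\ N^{-2^{k+1}}\Big(\frac\beta8\Big)^2\frac{\eta(N)}2\Big\}.
\]
We obtain factors $\cF$ and $\cF'$. Let $N=|\cF|$. The factor $\cF$ is balanced because
$\gamma(N)\leq1/(2N)$. Fix $A=A_i$ and $j\leq k$, and put $g=\E[1_A|\cF]$ and $g'=\E[1_A|\cF']$. We pass
from $T_A$ to a constant in three steps.

First, for functions $u_\omega$ bounded by $1$, the expression
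$\E_h|\E_x\prod_\omega u_\omega(x+\omega\cdot h)|^2$ is an average over parallelepipeds of dimension
$j+1$ in which each $u_\omega$ occurs twice. It is therefore at most $\norm{u_\omega}_{U^{j+1}}^2$ for each
$\omega$. Replacing $1_A$ by $g'$ one vertex at a time gives
\begin{equation}\label{eq:step1}
\norm{T_A-T_{g'}}_{L^2(V^j)}\leq2^j\norm{1_A-g'}_{U^{j+1}}\leq\frac\beta8\sqrt{\frac{\eta(N)}2}.
\end{equation}

Second, for each fixed $h$ and $\omega$ the point $x+\omega\cdot h$ is uniform in $V$. Replacing $g'$ by
$g$ one vertex at a time gives
\begin{equation}\label{eq:step2}
|T_{g'}(h)-T_g(h)|\leq2^j\norm{g'-g}_1\leq\beta/8\qquad\text{for every }h.
\end{equation}

Third, each $x$ defines $\theta_x\in\Theta$ by $\theta_x(P)=P(x)$. Write $g(x)=\Gamma(\theta_x)$, where
$\Gamma:\Theta\to[0,1]$ is zero at the points not of this form. Then $g=\sum_Pa_Pe(P)$, and
\[
T_g(h)=\sum_{\mathbf P}\Big(\prod_\omega a_{P_\omega}\Big)\E_xe(Q_{\mathbf P}(x,h))=F(h)+E(h),
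\]
where $F$ collects the flat tuples and $E$ the others. There are $N^{2^j}$ tuples, so
Lemma~\ref{lem:orth}(2) gives
\begin{equation}\label{eq:step3}
\norm{E}_{L^2(V^j)}\leq N^{2^j}\gamma(N)^{1/2}\leq\frac\beta8\sqrt{\frac{\eta(N)}2}.
\end{equation}

By (\ref{eq:step1}), (\ref{eq:step3}) and Chebyshev's inequality, both $|T_A(h)-T_{g'}(h)|$ and $|E(h)|$
are at most $\beta/8$ outside a set of $h$ of measure at most $\eta(N)$. Take $h$ outside this set, and
suppose that all the points $x_0+\omega\cdot h$ lie in $\cF(x_0)$. By Lemma~\ref{lem:orth}(1) and
Lemma~\ref{lem:pos}, $F(h)=K_j\geq a_0^{2^j}$. Also $a_0\geq\E g-N\gamma(N)\geq\alpha/2$, so
$F(h)\geq\beta$. Together with (\ref{eq:step2}), this gives $T_A(h)\geq\beta-3\beta/8\geq\kappa$.
\end{proof}

\section{From Recurrence to Exact Computation}\label{sec:main}
In this section we prove Theorem~\ref{thm:main} and Corollary~\ref{cor:degree}. Put $k=D-1$ and
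$s=|\Sigma|$, and let $f:V\to\Sigma$. A color $c$ is \emph{popular at $x$ in $\cF$} if $f=c$ on at least
a $1/s$ fraction of the atom $\cF(x)$. At least one color is popular at each point.

\begin{lemma}[Chains of factors]\label{lem:chain}
For all $L\geq0$ and $M\geq1$ there are $C_L(M)\in\N$ and $\delta_L(M)\in(0,1)$, independent of $n$ and
$f$, such that the following holds. Every balanced factor $\cF_0$ of size at most $M$ begins a chain
$\cF_0,\cF_1,\ldots,\cF_L$ of successive refinements, each of size at most $C_L(M)$, with the following
property. If $0\leq j\leq D$ and a color $c$ is popular at $x$ in $\cF_i$ for at least $j$ indices
$i\in\{0,\ldots,L-1\}$, then
\begin{equation}\label{eq:good}
\Pr_{h\in V^j}\big[x+\omega\cdot h\in\cF_0(x)\cap f^{-1}(c)\text{ for all }\omega\neq0\big]
~\geq~\delta_L(M).
\end{equation}
\end{lemma}
\begin{proof}
We induct on $L$, for all $M$ simultaneously. For $j=0$ the probability in (\ref{eq:good}) is $1$. This
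settles the case $L=0$, with $C_0(M)=M$ and $\delta_0(M)=1/2$.

Let $L\geq1$. Consider the sets $\cF_0(x)\cap f^{-1}(c)$, where $c$ is popular at $x$ in $\cF_0$. There
are at most $sM$ of them. Since $\cF_0$ is balanced, each has density at least $\alpha=1/(2sM)$. Apply
Proposition~\ref{prop:recurrence} to these sets with
\[
\eta(N)=\delta_{L-1}(N)/2 .
\]
This gives a balanced refinement $\cF_1$, whose size $N$ is at most a number $M'$ independent of $n$
and $f$. Apply the induction hypothesis to $\cF_1$, with the size bound $N$, to obtain
$\cF_1,\ldots,\cF_L$. With $\kappa$ as in the proposition, set
\[
\delta_L(M)=\frac\kappa2\min_{N'\leq M'}\delta_{L-1}(N'),\qquad
C_L(M)=\max\Big\{M,\ \max_{N'\leq M'}C_{L-1}(N')\Big\}.
\]

Fix $x$, $c$ and $j\geq1$ as in the statement. If $c$ is popular at $x$ at $j$ of the levels
$1,\ldots,L-1$, then (\ref{eq:good}) follows from the induction hypothesis, because
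$\cF_1(x)\subseteq\cF_0(x)$.

Otherwise $c$ is popular at $x$ at level $0$ and at $j-1$ later levels. Then
$A=\cF_0(x)\cap f^{-1}(c)$ is one of the sets above. By the induction hypothesis, the set
\[
H=\big\{h'\in V^{j-1}:\ x+\omega\cdot h'\in\cF_1(x)\cap f^{-1}(c)\text{ for all }\omega\neq0\big\}
\]
has measure at least $\delta_{L-1}(N)$. For $h'\in H$ all the points $x+\omega\cdot h'$, including $x$,
lie in $\cF_1(x)$. Since $j-1\leq k$, Proposition~\ref{prop:recurrence} shows that the set of $h'\in H$
with $T_A(h')\geq\kappa$ has measure at least $\delta_{L-1}(N)/2$.

For such an $h'$, choose $h_j$ uniformly. With probability $T_A(h')\geq\kappa$, all the points
$x+h_j+\omega\cdot h'$ lie in $A$. The points $x+\omega\cdot h'$ with $\omega\neq0$ lie in $A$ as well,
by the definition of $H$. So $h=(h',h_j)$ satisfies the condition in (\ref{eq:good}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
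Apply Lemma~\ref{lem:chain} to the trivial factor $\cF_0=\{0\}$, with $L=s(D-1)+1$. At each point $x$,
every one of the levels $0,\ldots,L-1$ has a popular color. Hence some color is popular at $D$ or more
levels. Let $g(x)$ be the first such color in a fixed ordering of $\Sigma$.

The set of colors popular at $x$ in $\cF_i$ depends only on $\cF_i(x)$, and thus only on $\cF_L(x)$. So
$g$ is a function of the polynomials in $\cF_L$, of which there are at most $C=C_L(1)$. The required
bound is (\ref{eq:good}) with $j=D$ and $\delta=\delta_L(1)$. Finally, if $f(x)\neq g(x)$, then every $h$
counted in this bound makes $(x,h)$ a $D$-spike.
\end{proof}

Corollary~\ref{cor:degree} now follows from a standard fact, which converts non-classical polynomials
into classical ones.

\begin{lemma}\label{lem:classical}
A function of $C$ polynomials of degree at most $k$ has degree at most $Ckp^k$.
\end{lemma}
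\begin{proof}
Let $P$ be one of the polynomials, normalized so that $P(0)=0$. Pull $P$ back to $\Z^n$ and expand it
by Newton's formula. This shows that $p^kP$ is congruent modulo $p^k$ to an integer-valued polynomial
$Y$ on $\Z^n$ of degree at most $k$. By Lucas' theorem, the functions $y\mapsto\binom yi\bmod p$ with
$0\leq i<p^k$ have period $p^k$. They are triangular on $\{0,\ldots,p^k-1\}$, so they span all functions
$\Z/p^k\Z\to\F_p$. The indicator of a level set of $P$ is therefore a linear combination of the
functions $\binom Yi\bmod p$. Its derivatives of order $kp^k+1$ vanish, so it has degree at most $kp^k$
over $\F_p$. A level set of the given function is a disjoint union of intersections of $C$ such sets.
\end{proof}

\subsection{Sharpness}\label{sec:sharp}

\begin{remark}[The degree $D-1$]
A polynomial of degree $D-1$ has no $D$-spike. There are $p^{\Omega(n^{D-1})}$ classical polynomials of
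this degree. By the count in the proof of Theorem~\ref{thm:codes}(3) below, only $p^{O(n^{D-2})}$
functions depend on boundedly many polynomials of smaller degree. So $D-1$ cannot be lowered.
\end{remark}

\begin{remark}[Non-classical polynomials]
On $\F_2^n$, let $f(x)$ be the Hamming weight of $x$ modulo $8$. Then $f/8$ is a polynomial of degree
$3$, so $f$ has no $4$-spike. The elementary symmetric polynomial $S_4$ is a function of $f$. If $f$ were
a function of $C$ classical cubics, then Fourier expansion would give a classical cubic having
correlation at least $2^{-C}$ with $S_4$. This is false for large $n$ \cite{GT09,LMS11}.
\end{remark}

\begin{remark}[Growth of $d$]
A random Boolean function on $\F_2^n$ has degree $n$ with probability $1/2$. It has a $D$-spike with
probability at most $2^{n(D+1)+1-2^D}$. Hence $d(2,D,2)\geq\lfloor(2^D-3)/(D+1)\rfloor$. Note also that
both restrictions are needed in Corollary~\ref{cor:degree}, since $\AND_n$ has degree $n$ and no
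$\NAND_2$ restriction.
\end{remark}

\section{Applications}\label{sec:applications}

\subsection{Codes with a Local Constraint}
We show that a local constraint rules out large spikes. The argument is the one used by Chandra, Furst
and Lipton \cite{CFL83} for multiparty protocols, with the Hales-Jewett theorem \cite{HJ63} as its
Ramsey-theoretic input. That theorem gives $N=N(r,t)$ such that every $t$-coloring of $[r]^N$ has a
monochromatic line. A line consists of words $a^{(1)},\ldots,a^{(r)}$ which agree outside a non-empty
set $I\subseteq[N]$, with $a^{(j)}$ equal to $j$ on $I$.

\begin{lemma}\label{lem:hj}
Let $\cC\subseteq\Sigma^{\K^n}$ be invariant under invertible affine maps and have an $r$-local
constraint, where $r\geq1$. Let $N=N(r,|\Sigma|^r)$. If $n\geq N+r$, then no $f\in\cC$ has an $N$-spike.
\end{lemma}
\begin{proof}
Express the vectors $z_j-z_0$ in a basis of their $\K$-span, which has dimension $m\leq r$. This gives
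nonzero linear forms $\ell_1,\ldots,\ell_r$ in $m$ variables. By invariance,
\begin{equation}\label{eq:constraint}
f(u)=\phi\big(f(u+\ell_1(y)),\ldots,f(u+\ell_r(y))\big)
\end{equation}
for all $f\in\cC$, all $u\in\K^n$ and all $\K$-linearly independent $y=(y_1,\ldots,y_m)$.

Fix $f\in\cC$ and $x,h_1,\ldots,h_N\in\K^n$. Let $W$ be the $\K$-span of the $h_i$, and choose
$y^0_1,\ldots,y^0_m$ linearly independent modulo $W$. Choose $\lambda_j\in\K^m$ with
$\ell_j(\lambda_j)=-1$. For $w\in W^r$ put
\[
u(w)=x+\sum_jw_j,\qquad y_i(w)=y_i^0+\sum_j\lambda_{j,i}w_j,\qquad
\chi_j(w)=f\big(u(w)+\ell_j(y(w))\big).
\]
The vectors $y_i(w)$ are independent, so (\ref{eq:constraint}) gives $f(u(w))=\phi(\chi(w))$. By the
choice of $\lambda_j$, the value $\chi_j(w)$ does not depend on $w_j$.

To a word $a\in[r]^N$ associate the point $w(a)\in W^r$ given by
\[
w(a)_j=1_{j=1}\sum_{i\in[N]}h_i-\sum_{i:\,a_i=j}h_i .
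\]
Then $u(w(a))=x$. Color $a$ by $\chi(w(a))\in\Sigma^r$, and take a monochromatic line with its set $I$.
Let $v=\sum_{i\in I}h_i$. Adding $v$ to the $j$-th coordinate of $w(a^{(j)})$ gives a point $w^*$ which
is the same for all $j$. Hence $\chi_j(w^*)=\chi_j(w(a^{(j)}))$ for each $j$, and $\chi(w^*)$ is the color
of the line. Since $u(w^*)=x+v$, we conclude that $f(x+v)=f(x)$. So $(x,h)$ is not a spike.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:codes}]
All degrees are bounded when $n$ is bounded, so we may assume that $n$ is large. Part (1) follows from
Lemma~\ref{lem:hj} and Corollary~\ref{cor:degree}.

For part (2), choose $m\geq1$ with $q^{-m}<\varepsilon$, and let $\pi$ be the projection onto the
subspace $U$ spanned by the first $m$ coordinates. Suppose that two codewords agree on $U\setminus\{0\}$
and differ at $0$. Their compositions with $\pi$ are then codewords at distance $q^{-m}$, which is
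impossible. Thus $\cC$ has a $(q^m-1)$-local constraint, and part (1) applies.

For part (3), suppose that $f\in\cC$ has a $D$-spike $(x,h)$ with symbol $c$. Over $\F_2$ the $h_i$ are
necessarily independent, so $n\geq D$. The function $z\mapsto f(x+\sum_{i\leq D}z_ih_i)$ and the constant
function $z\mapsto f(x+h_1)=c$ are codewords at distance $2^{-D}$, a contradiction. By
Theorem~\ref{thm:main}, each codeword is therefore a function of $C$ polynomials of degree at most
$k=D-1$ vanishing at $0$. By Newton's formula, such a polynomial is determined by at most
$\binom{n+k}{k}$ elements of $p^{-k}\Z/\Z$. The outer function has $O(1)$ possibilities. Hence
$\log|\cC|=O(n^{k})$.
\end{proof}

\subsection{Local Testing}
To obtain a local characterization we use the tensor restriction theorem of Blatter, Draisma and
Rupniewski, in its form for finite direct sums of tensor powers.

\begin{theorem}[\cite{BDR25}]\label{thm:bdr}
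Fix a finite field $\K$ and orders $d_1,\ldots,d_t$. For each $i\in\N$, let $\tau_i$ be a tuple of
multilinear forms of these orders on a finite-dimensional $\K$-vector space $W_i$. Then there are $i<j$
and a linear map $W_i\to W_j$ that pulls $\tau_j$ back to $\tau_i$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:testing}]
If the relative distance is bounded away from zero, then the members of $\cP$ have bounded degree by
Theorem~\ref{thm:codes}(2), and so have no spikes of large dimension. We may therefore assume that no
member has a $D$-spike, where $D\geq2$. Let $\delta$ be as in Theorem~\ref{thm:main}, and let $d$ bound
the degree of the function $g$ in that theorem, by Lemma~\ref{lem:classical}.

\begin{claim}\label{claim:local}
There is $m\geq D$ such that, if $f\circ L\in\cP_m$ for all affine $L:\K^m\to\K^n$, then $f\in\cP_n$.
\end{claim}

Suppose not. Then there are functions $f_i\notin\cP_{n_i}$ and integers $m_i\geq D$, with
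$m_j\geq n_i$ for $i<j$, such that all restrictions of $f_i$ to $\K^{m_i}$ belong to $\cP$. A $D$-spike
lies in the image of an affine map from $\K^D$, so no $f_i$ has one. Thus each $f_i$ has degree at
most $d$.

Each $\F_p$-coordinate of $\K^n$ has the form $\mathrm{Tr}(\beta x_l)$, which has degree at most $q$ over
$\K$. So the indicator of $f_i^{-1}(c)$ has degree at most $qd$ over $\K$. It can be written as
$T_{i,c}((1,x),\ldots,(1,x))$ for a multilinear form $T_{i,c}$ of order $qd$ on $\K\times\K^{n_i}$. Apply
Theorem~\ref{thm:bdr} to the tuples consisting of the first coordinate function and the forms
$T_{i,c}$, $c\in\Sigma$. The resulting linear map preserves the first coordinate, so it sends $(1,x)$ to
$(1,Lx)$ for an affine map $L$. Hence $f_i=f_j\circ L$ for some $i<j$. Since $n_i\leq m_j$, the map $L$
factors through $\K^{m_j}$, and so $f_i\in\cP_{n_i}$. This contradiction proves the claim.

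Now let $f$ be arbitrary, let $\rho=\Pr_L[f\circ L\notin\cP_m]$, and let $g$ be given by
Theorem~\ref{thm:main}. A random pair $(x,h)$ is a $D$-spike of $f$ with probability at least
$\delta\cdot\dist(f,g)$. For a random affine map $L$, the point $L(0)$ and the directions
$L(e_i)-L(0)$, $i\leq D$, form a random such pair. If they form a spike then $f\circ L\notin\cP_m$.
Therefore
\[
\dist(f,g)\leq\rho/\delta .
\]
If $g\in\cP_n$, this already gives $\rho\geq\delta\cdot\dist(f,\cP_n)$.

Otherwise, Claim~\ref{claim:local} gives $L_0$ with $g\circ L_0\notin\cP_m$. As a function of $L$, the
indicator of the event $g\circ L=g\circ L_0$ is a nonzero polynomial over $\F_p$ of degree at most
$dq^m$. By the minimum distance of Reed-Muller codes, this event has probability at least $2^{-dq^m}$.
On the other hand, $f\circ L\neq g\circ L$ with probability at most $q^m\rho/\delta$. So
$\rho\geq2^{-dq^m}-q^m\rho/\delta$. In both cases the theorem holds with
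$c=2^{-dq^m}/(1+q^m/\delta)$.
\end{proof}

\begin{thebibliography}{BFHHL13}
\small
\bibitem[AKKLR05]{AKKLR05} N. Alon, T. Kaufman, M. Krivelevich, S. Litsyn and D. Ron.
Testing Reed-Muller codes. \emph{IEEE Trans. Inform. Theory} 51 (2005).

\bibitem[BDR25]{BDR25} A. Blatter, J. Draisma and F. Rupniewski.
A tensor restriction theorem over finite fields. \emph{Compositio Math.} (2025).

\bibitem[BFHHL13]{BFHHL13} A. Bhattacharyya, E. Fischer, H. Hatami, P. Hatami and S. Lovett.
Every locally characterized affine-invariant property is testable. STOC 2013.

\bibitem[BG16]{BG16} A. Bhattacharyya and S. Gopi.
Lower bounds for constant query affine-invariant LCCs and LTCs. CCC 2016.

\bibitem[BHT15]{BHT15} A. Bhattacharyya, P. Hatami and M. Tulsiani.
Algorithmic regularity for polynomials and applications. SODA 2015.

\bibitem[BL18]{BL18} V. Bergelson and A. Leibman.
$\mathrm{IP}_r^*$-recurrence and nilsystems. \emph{Adv. Math.} 339 (2018).

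\bibitem[BS11]{BS11} E. Ben-Sasson and M. Sudan.
Limits on the rate of locally testable affine-invariant codes. RANDOM 2011.

\bibitem[CFL83]{CFL83} A. Chandra, M. Furst and R. Lipton. Multi-party protocols. STOC 1983.

\bibitem[GGY18]{GGY18} E. Glasner, Y. Gutman and X. Ye.
Higher order regionally proximal equivalence relations for general minimal group actions.
\emph{Adv. Math.} 333 (2018).

\bibitem[Gow01]{Gow01} W. T. Gowers. A new proof of Szemer\'edi's theorem.
\emph{Geom. Funct. Anal.} 11 (2001).

\bibitem[GT09]{GT09} B. Green and T. Tao.
The distribution of polynomials over finite fields, with applications to the Gowers norms.
\emph{Contrib. Discrete Math.} 4 (2009).

\bibitem[HJ63]{HJ63} A. Hales and R. Jewett. Regularity and positional games.
\emph{Trans. Amer. Math. Soc.} 106 (1963).

\bibitem[HK05]{HK05} B. Host and B. Kra. Nonconventional ergodic averages and nilmanifolds.
\emph{Ann. of Math.} 161 (2005).

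\bibitem[HK11]{HK11} B. Host and B. Kra. Nil-Bohr sets of integers.
\emph{Ergodic Theory Dynam. Systems} 31 (2011).

\bibitem[HKM10]{HKM10} B. Host, B. Kra and A. Maass.
Nilsequences and a structure theorem for topological dynamical systems. \emph{Adv. Math.} 224 (2010).

\bibitem[KL08]{KL08} T. Kaufman and S. Lovett.
Worst case to average case reductions for polynomials. FOCS 2008.

\bibitem[KS08]{KS08} T. Kaufman and M. Sudan.
Algebraic property testing: the role of invariance. STOC 2008.

\bibitem[LMS11]{LMS11} S. Lovett, R. Meshulam and A. Samorodnitsky.
Inverse conjecture for the Gowers norm is false. \emph{Theory Comput.} 7 (2011).

\bibitem[TiZ22]{TiZ22} J. Tidor and Y. Zhao. Testing linear-invariant properties.
\emph{SIAM J. Comput.} 51 (2022).

\bibitem[TZ12]{TZ12} T. Tao and T. Ziegler.
The inverse conjecture for the Gowers norm over finite fields in low characteristic.
\emph{Ann. Comb.} 16 (2012).
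\end{thebibliography}

\end{document}
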